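\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\HD}{\operatorname{H.dim}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[Continuity of Hausdorff dimension]{Continuity of Hausdorff dimension at geometrically finite rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_0$ be a geometrically finite rational map with parabolic cycles, and let $f_n\to f_0$ preserve the critical relations on the Julia set. We determine exactly when $\HD J(f_n)\to\HD J(f_0)$, with no assumption on how the parabolic points split. If the Julia sets do not converge to $J(f_0)$, the dimensions do not converge to $\HD J(f_0)$. If they do, then
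$$\HD J(f_n)=\max\{\HD J(f_0),\sigma_n\}+o(1),$$
where $\sigma_n$ is an explicit function of the positions and multipliers of finitely many fixed points. For every $f_0$ we also find all the limits that occur in this way.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Suppose that rational maps $f_n$ of degree $d\geq2$ converge to $f_0$ uniformly on the sphere. One may ask whether $J(f_n)\to J(f_0)$ in the Hausdorff topology, and whether the Hausdorff dimensions converge as well. When $f_0$ has a parabolic cycle, both answers depend on the sequence \cite{D,DSZ}.

For the first question, Wang \cite{W} has recently shown that horocyclic convergence of the multipliers is necessary and sufficient within a large class of perturbations. For the second, sufficient conditions \cite{BZ,Mc,BT} and examples of failure \cite{DSZ,Mc} are known. We give a necessary and sufficient condition at every geometrically finite map with a parabolic cycle, and we compute the limit of the dimension whenever the Julia sets converge.

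The quadratic family $f_\lambda(z)=\lambda z+z^2$ shows the form of the answer. Let $\lambda_0$ be a root of unity and let $\lambda_n\to\lambda_0$, $\lambda_n\neq\lambda_0$. The convergence is {\it horocyclic} if $|\lambda_n-\lambda_0|^2=o(|1-|\lambda_n||)$. The order of tangency to the unit circle is then measured by
$$\kappa_n=\frac{\log|1-|\lambda_n||}{\log|\lambda_n-\lambda_0|},$$
whose limit points lie in $[1,2]$.

\begin{thm}\label{quad}
Let $\lambda_0$ be a primitive $q$th root of unity and $\delta=\HD J(f_{\lambda_0})$. If $\lambda_n\to\lambda_0$ horocyclically, then
$$\HD J(f_{\lambda_n})=\max\Big\{\delta,\ \frac{q}{q+1}\,\kappa_n\Big\}+o(1).$$
For any $\lambda_n\to\lambda_0$ with $\lambda_n\ne\lambda_0$, we have $\HD J(f_{\lambda_n})\to\delta$ if and only if the convergence is horocyclic and $\limsup\kappa_n\leq(1+1/q)\delta$.
\end{thm}

McMullen \cite{Mc} treated the two ends of this range. He proved that the dimension converges under radial (non-tangential) approach, and he found horocyclic sequences along which its lower limit is at least $2q/(q+1)$. For $z^2+c$ with $c$ real, continuity at $1/4$ from the left is due to Bodart and Zinsmeister \cite{BZ}, and discontinuity from the right to Douady, Sentenac and Zinsmeister \cite{DSZ}.

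From now on $f_0$ is {\it geometrically finite}: each critical point in $J(f_0)$ has a finite orbit. We assume that $f_0$ has a parabolic cycle and put $\delta=\HD J(f_0)$.

The sequence $f_n\to f_0$ {\it preserves critical relations} if each critical point $\omega\in J(f_0)$ is a limit of critical points $\omega_n$ of $f_n$ of the same multiplicity, and all relations $f_0^i(\omega)=f_0^j(\omega)$ and $f_0^i(\omega)=\omega'$ among these points persist. The condition is empty if $J(f_0)$ contains no critical point. Some such condition is needed, since even $z^2-2$ is a limit of maps whose Julia sets have dimension $2$ \cite{Sh98}.

A {\it cusp} of $f_0$ is a parabolic periodic point, or a critical point whose orbit lands on one. Given a cusp $\omega$, let $\zeta=f_0^k(\omega)$ be the first periodic point of its orbit, and let $l\ge1$ be least with $f_0^l(\zeta)=\zeta$ and $(f_0^l)'(\zeta)=1$. Near $\omega$ there are univalent maps $g_n\to g_0$ with
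$$f_n^k\circ g_n=f_n^{l}\circ f_n^k,\qquad g_0(\omega)=\omega,\qquad g_0'(\omega)=1;$$
see \S\ref{conf}. If $\omega$ is periodic, then $g_n=f_n^l$. Fix a local coordinate in which $g_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$. The {\it petal number} $p$ of $f_0$ is the largest value of $\nu=\nu(\omega)$ over all cusps.

Let $Z_n$ be the list of the $\nu+1$ fixed points of $g_n$ near $\omega$, repeated according to multiplicity. For a repelling $a\in Z_n$ put
$$\Lambda_a=\log g_n'(a),\qquad B_a=\Re\frac1{\Lambda_a},\qquad \Pi_a(R)=\prod_{b\in Z_n,\ b\neq a}\max\{R,|a-b|\},$$
with the principal logarithm. For any other $b\in Z_n$ put
\begin{equation}\label{sigma}
\sigma_{a,b}=\frac{\log\big(B_a\,\Pi_a(R)^2\big)}{\log\big(R\,\Pi_a(R)\big)},\qquad R=|a-b|.
\end{equation}
The {\it spiral exponent} $\sigma_n$ of $f_n$ is the maximum of $0$ and of these finitely many numbers, taken over all cusps.

\begin{thm}\label{formula}
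Let $f_n\to f_0$ preserve critical relations. If $J(f_n)\to J(f_0)$, then
$$\HD J(f_n)=\max\{\HD J(f_0),\ \sigma_n\}+o(1).$$
\end{thm}

\begin{thm}\label{criterion}
Let $f_n\to f_0$ preserve critical relations. Then
$$\HD J(f_n)\to\delta\quad\Longleftrightarrow\quad J(f_n)\to J(f_0)\ \text{ and }\ \limsup\sigma_n\leq\delta.$$
In that case $f_n$ is geometrically finite for large $n$, and its canonical conformal measure converges to that of $f_0$.
\end{thm}

The fixed points in $Z_n$ may be multiple, and they may cluster at several scales. Earlier results restrict the splitting. McMullen \cite{Mc} works with perturbations that reduce to the form $\lambda_nz+z^{\nu+1}+\cdots$. He proves that the dimension converges if the multipliers converge radially, or if they converge horocyclically and $\delta>2p/(p+1)$. Buff and Tan Lei \cite{BT} prove convergence for more general splittings, under a stability condition on associated polynomial vector fields. Once the Julia sets converge, both of McMullen's criteria follow from Theorem \ref{formula}, for every splitting; see Remark \ref{radial}.

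McMullen also gave examples in which the Julia sets converge and the dimensions tend to $1>\delta$. Our last theorem describes this phenomenon at every map. It shows in particular that his threshold $2p/(p+1)$ is always sharp.

\begin{thm}\label{values}
Consider all sequences $f_n\to f_0$ that preserve critical relations and satisfy $J(f_n)\to J(f_0)$. The numbers that occur as $\lim\HD J(f_n)$ are exactly those in the interval
$$\Big[\,\delta,\ \max\Big\{\delta,\frac{2p}{p+1}\Big\}\Big].$$
\end{thm}

For example, let $1<\kappa<2$ and let $t\downarrow0$. The Julia sets of
$$z\mapsto(1+t^\kappa+it)\,\frac{z}{1+z^2}$$
are quasicircles converging to a round circle, and their dimensions tend to $\max\{1,2\kappa/3\}$ (Remark \ref{circle}). In Theorem \ref{quad}, a jump along a horocyclic sequence occurs exactly when $\delta<2q/(q+1)$. For $q=2$ this inequality is expected on numerical grounds (see \cite{JZ}); we neither prove it nor use it.

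\vspace{5pt}
\noindent\textbf{Idea of the proof.}
As in \cite{BZ,Mc}, a jump in dimension corresponds to an atom in a limit of conformal measures. As in \cite{BT}, the mass near a cusp is controlled by a weighted length of a curve that runs backward from a repelling petal. The new step is to estimate this length from both sides without any stability assumption.

A Poincar\'e--Bendixson argument shows that the curve can return close to itself only by spiralling around a single repelling fixed point $a$. In the linearizing time coordinate of $a$, successive turns are $2\pi B_a$ apart. At distance $R$ from $a$, in the range where spiralling occurs, the backward orbit of a fixed disk therefore contains about $1/(B_a\Pi_a(R)^2)$ pieces, each of size $R\Pi_a(R)$. The number \eqref{sigma} is the exponent at which these pieces have total mass one.

\vspace{5pt}
\noindent\textbf{Structure of the paper.}
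Section \ref{conf} recalls conformal measures. Section \ref{orbits} translates convergence of Julia sets into a property of backward orbits. Section \ref{spiral} contains the two main estimates, and \S\ref{surgery} constructs perturbations with a given exponent. The four theorems are deduced in \S\ref{proofs}.

\vspace{5pt}
\noindent\textbf{Notations.}
\begin{itemize}
\item $\D(z,r)$ is the open disk of center $z$ and radius $r$, $\D=\D(0,1)$, and $F(f)$ is the Fatou set.
\item $C$ and $c$ are positive constants, independent of $n$, of the points considered and of the exponent $s\in[0,2]$. We write $A\asymp B$ if $c\le A/B\le C$.
\item Statements about $f_n$ are made for all large $n$.
\end{itemize}

\section{Conformal measures following McMullen}\label{conf}

A probability measure $\mu$ on $\C$ is {\it conformal of exponent $s>0$} for $f$ if $\mu(f(X))=\int_X|f'|^s\,d\mu$ for every Borel set $X$ on which $f$ is injective. Here the derivative is spherical. If $f_n\to f_0$ and $\mu_n$ is conformal for $f_n$ of exponent $s_n\le2$, then a subsequence converges weakly to a conformal measure for $f_0$ of exponent $\lim s_n$. A conformal measure supported on $J(f)$ gives positive mass to every open set meeting $J(f)$.

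A point $x\in J(f)$ is {\it radial} if, for some $r>0$, arbitrarily small neighborhoods of $x$ are mapped univalently by iterates $f^m$ onto the ball of radius $r$ about $f^m(x)$. The following facts are in \cite[\S\S2--6]{Mc}; they rest on \cite{Su,DU,Pr,Ur}.

\begin{thm}\label{known}
1. Every rational map $f$ has a conformal measure supported on $J(f)$ whose exponent is at most $\HD J(f)$.

2. Let $f$ be geometrically finite. Then $f$ has no rotation domains and no irrationally indifferent cycles. On $\C$ there is no conformal measure of exponent less than $\HD J(f)$, and exactly one of exponent $\HD J(f)$, called canonical. The canonical measure has no atoms and is carried by the radial points. Every other conformal measure supported on $J(f)$ consists of atoms on the backward orbits of parabolic and critical points.
\end{thm}

We need one standard consequence.

\begin{lem}\label{null}
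Let $f$ be geometrically finite, with canonical measure $\mu$. If $Y\subsetneq J(f)$ is closed and $f(Y)\subset Y$, then $\mu(Y)=0$.
\end{lem}
\begin{proof}
The set $Y$ is nowhere dense in $J(f)$. By compactness, all balls of a given radius centered on $J(f)$ contain a definite mass of $J(f)\setminus Y$. Pull such balls back to a radial point $x$. By Koebe's theorem there are arbitrarily small balls $B$ about $x$ with $\mu(B\setminus Y)\geq c(x)\mu(B)$, where $c(x)>0$. So no radial point is a $\mu$-density point of $Y$.
\end{proof}

\noindent\textbf{The local maps.}
Let $\omega\in J(f_0)$ be a parabolic or critical point, and let $\zeta=f_0^k(\omega)$ be the first periodic point of its orbit. Take $l$ as in \S\ref{int} if $\zeta$ is parabolic, and equal to the period if $\zeta$ is repelling. If $k=0$, put $g_n=f_n^l$.

If $k>0$, assume that critical relations are preserved. Then the local degree $e$ of $f_n^k$ at $\omega_n$ equals that of $f_0^k$ at $\omega$, and $f_n^l$ fixes $f_n^k(\omega_n)$. In convergent coordinates centered at these two points, $f_n^k(z)=z^e$ and $f_n^l(w)=wH_n(w)$. Put $g_n(z)=zH_n(z^e)^{1/e}$. The roots are chosen to converge, with $H_0(0)^{1/e}=1$ in the parabolic case. In that case $\nu(\omega)=e\,\nu(\zeta)$.

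Write $h_n=g_n^{-1}$. By the chain rule, a conformal measure $\mu_n$ of exponent $s$ for $f_n$ is also conformal for $g_n$, away from $\omega_n$. Thus, in a fixed local coordinate,
\begin{equation}\label{transport}
\mu_n(h_n^m(X))\asymp\int_X|(h_n^m)'|^s\,d\mu_n
\end{equation}
whenever $X$ contains no fixed point and $X,\dots,h_n^m(X)$ lie in the coordinate disk.

At a cusp, every repelling petal of $g_0$ meets $J(f_0)$. A small disk about such a point has disjoint images under the maps $h_0^m$, whose derivatives have size $m^{-1-1/\nu}$. So \eqref{transport} gives the known bound
\begin{equation}\label{petal}
\delta>p/(p+1).
\end{equation}

\section{Controlling backward orbits}\label{orbits}

We work at a cusp, in the coordinate of \S\ref{int}. Put $v_n(z)=h_n(z)-z$. Choose $r_0<1/10$ so small that, for $n=0$ and all large $n$, the maps $g_n$ and $h_n$ are univalent on $\D(0,3r_0)$ and
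\begin{equation}\label{prep}
v_n(z)=u_n(z)\prod_{b\in Z_n}(z-b),\qquad|u_n+1|\leq10^{-2},\qquad|v_n'|\leq10^{-3}
\end{equation}
there. Let $D_0=\D(0,r_0)$ and $\xi(z)=1/(\nu z^\nu)$. On $D_0\setminus\{0\}$ we have $\xi'v_0=-u_0$, and hence $|\xi\circ h_0-\xi-1|\le1/10$.

Let $\mathcal R$ be the set of $z\neq0$ whose $h_0$-orbit stays in $D_0$, and define $\mathcal A$ likewise with $g_0$. By the flower theorem \cite[\S10]{Mil}, these sets are open, the orbits in question tend to $0$, and $\mathcal A\subset F(f_0)$. The direction of approach splits $\mathcal R$ into open sets $\mathcal R_1,\dots,\mathcal R_\nu$.

We call an orbit $z_j=h_n^j(z_0)$, $0\leq j\leq m$, {\it non-returning} if
\begin{equation}\label{nr}
|z_j-z_0|\geq|v_n(z_0)|/2>0\quad\text{for }1\le j\le m.
\end{equation}
Here $m=\infty$ is allowed. Along an $h_0$-orbit in $\mathcal R$, the function $\Re\xi$ increases by at least $0.9$ at each step, so $|z_j-z_0|\ge0.6|v_0(z_0)|$. Hence, for $z_0$ in a compact subset of $\mathcal R$ and $n$ large, the inequality in \eqref{nr} holds in any fixed range $j\leq N$. It also holds whenever $|z_j|\leq|z_0|/2$.

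The next lemma uses the familiar device of summing Schwarzian derivatives against area.

\begin{lem}\label{shadow}
For each $K\geq10$ there is $\epsilon(K)>0$ with the following property for large $n$. Let $(z_j)_{0\le j\le m}$ be a non-returning $h_n$-orbit in $\D(0,\epsilon(K))$. Then for $j\le m$ the iterate $h_n^j$ is defined on $\overline{\D}(z_0,K|v_n(z_0)|)$ with values in $D_0$, and
$$\Theta_j(t)=\frac{h_n^j(z_0+tv_n(z_0))-z_j}{v_n(z_j)}\quad\text{satisfies}\quad|\Theta_j'(t)-1|\leq10^{-2}\ \text{ for }|t|\leq K.$$
The disks $\D(z_j,|v_n(z_j)|/10)$ are pairwise disjoint.
\end{lem}
\begin{proof}
Write $\epsilon=\epsilon(K)$ and $v=v_n$. For large $n$ we have $|v|\le C\epsilon^2$ and $|v'|\le C\epsilon$ on $\D(0,3\epsilon)$. Suppose the estimate holds for all $j\le i$. If $\epsilon$ is small, the corresponding images of the disk lie in $\D(0,2\epsilon)$.

Suppose two of the small disks meet, with indices $j<j'\leq i$. Then $|z_{j'}-z_j|<|v(z_j)|/4$ by \eqref{prep}. By Rouch\'e's theorem, $z_{j'}=h_n^j(z_0+tv(z_0))$ for some $|t|<1/2$. Injectivity gives $z_{j'-j}=z_0+tv(z_0)$, contrary to \eqref{nr}. So these disks are disjoint, and comparing areas gives $\sum_{j\leq i}|v(z_j)|^2\leq400\epsilon^2$.

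Now let $i<m$. The Schwarzian derivatives $\mathcal Sh_n$ are uniformly bounded on $D_0$, so
$$|\mathcal S\Theta_{i+1}(t)|\leq C\sum_{j\leq i}|v(z_j)\Theta_j'(t)|^2\leq C\epsilon^2\quad\text{for }|t|\le K.$$
Solving $y''+\frac12(\mathcal S\Theta_{i+1})y=0$, we write $\Theta_{i+1}=M\circ(y_1/y_2)$. Here $M$ is a M\"obius map, and $y_1/y_2$ is within $O_K(\epsilon^2)$ of the identity in $C^1$ on the same closed disk.

The map $\Theta_{i+1}$ fixes $0$ and $1$. It sends $1+v(z_1)/v(z_0)$ to $1+v(h_n(z_{i+1}))/v(z_{i+1})$, and both numbers are $2+O(\epsilon)$. Thus $M$ is $O(\epsilon)$-close to the identity, and $|\Theta_{i+1}'-1|=O_K(\epsilon)$ uniformly in $i$. For small $\epsilon$ this closes the induction.
\end{proof}

We say that $(f_n)_n$ is {\it confined} at the cusp if, for every compact $X\subset\mathcal R$, all iterates $h_n^m$ map $X$ into $D_0$ for large $n$, and $\sup_X|h_n^m|\to0$ as $m,n\to\infty$.

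The equivalence of (1) and (3) below is a form of Oudkerk's principle that parabolic discontinuity is caused by Lavaurs maps \cite{Ou}; see also \cite[\S3]{W}. We give a direct proof, which also yields (2).

\begin{pro}\label{confine}
Let $f_n\to f_0$, and let $\mu_n$ be conformal measures supported on $J(f_n)$, of exponents at most $2$. The following are equivalent.

(1). $J(f_n)\to J(f_0)$.

(2). Every weak limit of $(\mu_n)_n$ is supported on $J(f_0)$.

(3). The sequence is confined at every parabolic point.

\noindent If critical relations are preserved, these conditions imply confinement at every cusp.
\end{pro}
\begin{proof}
Clearly (1) implies (2). Assume (2), and consider a cusp at which the maps $g_n$ are defined. Fix $k$ and a point $x\in J(f_0)\cap\mathcal R_k$ whose $h_0$-orbit lies in $\D(0,\epsilon(10)/2)$. We claim that $h_n^m(x)\to0$ as $m,n\to\infty$.

If not, there are $\epsilon<|x|/4$, an integer $N$ and, along a subsequence, times $m_n\to\infty$ such that
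$$|h_n^m(x)|<\epsilon\ \text{ for }N\le m<m_n,\qquad|h_n^{m_n}(x)|\geq\epsilon.$$
We may assume $h_n^{m_n}(x)\to y$. Then $y\ne0$ and its $g_0$-orbit stays in $\D(0,2\epsilon)$, so $y\in\mathcal A$.

The orbit of $x$ up to time $m_n$ is non-returning. By Lemma \ref{shadow}, the derivative of $h_n^{m_n}$ is bounded above and below on a fixed disk $V$ about $x$. After shrinking $V$, all the sets $h_n^{m_n}(V)$ lie in one compact subset of $F(f_0)$. Since $\liminf\mu_n(V)>0$, formula \eqref{transport} contradicts (2). This proves the claim.

Let $X\subset\mathcal R_k$ be compact. As $N\to\infty$, the quotient
$$\big(h_0^N(y)-h_0^N(x)\big)/v_0(h_0^N(x))$$
converges uniformly for $y\in X$ to a Fatou coordinate. Its modulus is therefore eventually at most $K-1$, for some $K\ge10$. Fix $N$ large. By the claim, for large $n$ the whole orbit of $h_n^N(x)$ lies in $\D(0,\epsilon(K))$ and is non-returning. Lemma \ref{shadow} gives
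$$|h_n^m(y)-h_n^m(x)|\leq2K|v_n(h_n^m(x))|,\qquad y\in X,\ m\geq N.$$
Confinement follows. This proves (3) and the last assertion.

Assume (3). We show that $g_n^m\to0$ on compact sets $X\subset\mathcal A$ as $m,n\to\infty$. Otherwise, taking first exit times as above, we find $x_n\in X$ and $m_n\to\infty$ such that $y_n=g_n^{m_n}(x_n)$ converges to a point of $\mathcal R$. Then $x_n=h_n^{m_n}(y_n)\to0$ by confinement, which is impossible.

By Montel's theorem, every compact subset of a parabolic basin of $f_0$ now lies in $F(f_n)$ for large $n$. The same holds for attracting basins. Repelling cycles persist and are dense in $J(f_0)$, so (1) follows.
\end{proof}

\section{Counting the turns of a spiral}\label{spiral}

In this section the sequence is confined at the given cusp, and we write $h=h_n$, $v=v_n$. Fix any $r_1<\min\{\epsilon(100),r_0\}/10$ and let
$$E=\{z;\ r_1/2\leq|z|\leq2r_1,\ |\arg z^\nu|\leq2\pi/3\}.$$
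This set has $\nu$ components. By \eqref{prep}, for large $n$,
\begin{equation}\label{exit}
|h(z)|<r_1\leq|z|\ \Longrightarrow\ z\in E.
\end{equation}
The coordinate $\xi$ shows that $h_0^m(E)\subset\D(0,4r_1)$ for all $m$. By confinement, the orbit $x_m=h^m(x)$ of every $x\in E$ lies in $\D(0,5r_1)$ and is non-returning. So Lemma \ref{shadow} applies to it with $K=100$. In particular,
\begin{equation}\label{der}
|(h^m)'(x)|\asymp|v(x_m)|.
\end{equation}
We shall estimate the sum of the $s$th powers of these numbers in terms of
$$W_a(R,s)=\frac{(R\,\Pi_a(R))^s}{B_a\,\Pi_a(R)^2}.$$
For $R=|a-b|$ this equals $(R\,\Pi_a(R))^{s-\sigma_{a,b}}$.

\vspace{5pt}
\noindent\textbf{Scales.}
For $z\in D_0\setminus Z_n$, let $\rho(z)$ be the distance to $Z_n$ and let $\tau(z)=\rho(z)/|v(z)|$. By \eqref{prep} we have $\tau\geq10^3$, and there is $c_0=c_0(\nu)<1/100$ such that
\begin{equation}\label{flat}
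|v(y)/v(z)-1|\leq1/20\quad\text{if }|y-z|\leq10c_0\rho(z).
\end{equation}
Put $Q(z)=\D(z,c_0\rho(z))$. Again by \eqref{prep}, for a repelling $a\in Z_n$,
\begin{equation}\label{good}
|y-a|\leq2R,\ \ \rho(y)\geq cR\quad\Longrightarrow\quad|v(y)|\asymp R\,\Pi_a(R),\ \ \tau(y)\asymp1/\Pi_a(R).
\end{equation}
We also record that
\begin{equation}\label{pi}
|\Lambda_a|\asymp\Pi_a(0)\leq\Pi_a(R),\qquad R\,\Pi_a(R)\leq\Pi_a(R)^{1+1/\nu}.
\end{equation}

\noindent\textbf{The time coordinate.}
Let $a\in Z_n$ be repelling for $g_n$, and write $\Lambda=\Lambda_a$ and $T=2\pi i/\Lambda$. Then $\Im T=2\pi B_a$, and $|T|\to\infty$ with $n$.

Let $U_a$ be the open set of points whose $h$-orbits stay in $D_0$ and tend to $a$. The Koenigs function $\phi:U_a\to\mathbb C$ satisfies $\phi\circ h=e^{-\Lambda}\phi$. It is injective because $h$ is. Hence
$$w=-\Lambda^{-1}\log\phi:\ U_a\setminus\{a\}\to\mathbb C/T\mathbb Z$$
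is injective, and $w\circ h=w+1$. By Lemma \ref{shadow},
\begin{equation}\label{tube}
x\in E\cap U_a\ \Longrightarrow\ \D(x_m,99|v(x_m)|)\subset U_a\ \text{ for all }m\geq0.
\end{equation}

\begin{lem}\label{time}
1. If $y\neq a$ and $\D(y,10|v(y)|)\subset U_a$, then $1/2\leq|w'(y)v(y)|\leq2$.

2. We can normalize $\phi$ so that $\phi(U_a)\supset\overline\D$ and $x_*=\phi^{-1}(1)\in E$. The component of $E$ containing $x_*$ lies in $U_a$.

3. The branch of $w$ with $w(x_*)=0$ maps $\D(x_*,99|v(x_*)|)$ over $\D(0,12)$. Moreover $\Im T>11$, so $B_a>1$.
\end{lem}
\begin{proof}
1. Put $y_m=h^m(y)$. Then $v(y_m)=h^m(y+v(y))-h^m(y)$. By Koebe's theorem, $|(h^m)'(y)v(y)/v(y_m)|$ lies between $0.9^2$ and $1.1^2$. Also $w'(y)=w'(y_m)(h^m)'(y)$. As $m\to\infty$, the product $w'(y_m)v(y_m)$ tends to $(1-e^{-\Lambda})/\Lambda$, which is close to $1$.

2. Let $\D(0,r)$ be the largest disk on which the local inverse $\psi$ of $\phi$ extends with values in $\D(0,r_1)$. By Liouville's theorem, $r<\infty$. The equation $\psi(u)=g_n(\psi(e^{-\Lambda}u))$ extends $\psi$ to a larger disk, with values in $U_a$ and with $\phi\circ\psi={\rm id}$.

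By maximality, $|\psi(u_*)|=r_1$ for some $|u_*|=r$. Rescale $\phi$ so that $u_*=1$. Since $|h(x_*)|<r_1$, we have $x_*\in E$ by \eqref{exit}. The disks in \eqref{tube} with $m=0$ have radii bounded below, so $E\cap U_a$ is open and closed in $E$.

3. The first statement follows from part 1 and Koebe's $1/4$-theorem. Suppose $\Im T\leq11$, and let $m$ be an integer nearest to $|\Re T|$. Modulo $T$, the number $w(h^m(x_*))=m$ lies in $\D(0,12)$. By injectivity, $|h^m(x_*)-x_*|<99|v(x_*)|<|x_*|/5$. Since $m\to\infty$ with $n$, this contradicts confinement.
\end{proof}

\noindent\textbf{The invariant curve.}
For $x\in E$ define $\gamma:[0,\infty)\to D_0\setminus Z_n$ by
$$\gamma(m+t)=h^m(x+tv(x)),\qquad 0\leq t\leq1,\quad m=0,1,\dots.$$
It is piecewise analytic, and $h(\gamma(t))=\gamma(t+1)$. Lemma \ref{shadow} gives
\begin{equation}\label{tangent}
|\gamma'(t)/v(\gamma(t))-1|\leq1/50.
\end{equation}
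By confinement there are $N_0\geq1$ and $0<\epsilon_0<r_1/4$, independent of $n$ and $x$, such that $|\gamma|<r_1/4$ on $[N_0,\infty)$ and $|\gamma|>\epsilon_0$ on $[0,N_0]$.

The curve is simple. Indeed, if $\gamma(t)=\gamma(t')$ with $t<t'$, injectivity of $h$ lets us assume $t<1$, and then $t'<N_0$. But for large $n$ the function $\Re\xi(\gamma)$ is strictly increasing on $[0,N_0]$.

For $z\notin Z_n$ with $|z|\leq\epsilon_0/2$, let $I(z)$ be the closed diameter of $\D(z,2c_0\rho(z))$ perpendicular to $v(z)$. Let $N(z)$ be the number of times $\gamma$ meets it. By \eqref{flat} and \eqref{tangent}, all these crossings are transversal and have the same direction. If $\gamma(t)\in Q(z)$, then within time $2c_0\tau(z)$, forward or backward, the curve meets $I(z)$ without leaving $\D(z,4c_0\rho(z))$. So
\begin{equation}\label{stay}
\text{$\gamma$ spends time at most $\tau(z)N(z)$ in $Q(z)$.}
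\end{equation}

Let $t_1<t_2<\cdots$ be the crossing times, and let $I_j$ be the open segment between $\gamma(t_j)$ and $\gamma(t_{j+1})$. Let $\Omega_j$ be the bounded domain enclosed by the Jordan curve $\Gamma_j=\gamma[t_j,t_{j+1}]\cup I_j$.

\begin{lem}\label{sack}
If $N(z)\geq2$, then $\gamma$ converges to a repelling fixed point $a$ of $g_n$, every $\Omega_j$ contains $a$, and
$$N(z)\leq2+\tau(z)/B_a.$$
\end{lem}
\begin{proof}
The two sides of $I_j$ lie in different components of $\mathbb C\setminus\Gamma_j$. The curve is simple and can cross $I_j$ in one direction only. So, as in the Poincar\'e--Bendixson theorem, $\gamma[0,t_j)$ lies in one component and $\gamma(t_{j+1},\infty)$ in the other. Since $t_j>N_0$, we have $\Gamma_j\subset\D(0,r_1/4)$, so $\gamma(0)$ is outside $\Gamma_j$. Therefore $\gamma(t_{j+1},\infty)\subset\Omega_j$. In particular $\gamma$ misses every $I_j$, and the crossing points are monotone along $I(z)$.

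The arc $h(I_j)$ misses $I(z)$ by \eqref{flat}, and it misses $\gamma[1,\infty)$ by injectivity. It has the endpoint $\gamma(t_{j+1}+1)\in\Omega_j$, so it lies in $\Omega_j$. It follows that $h(\Gamma_j)\subset\overline{\Omega_j}$ and $h(\Omega_j)\subsetneq\Omega_j$.

Brouwer's theorem gives a fixed point $a\in\overline{\Omega_j}$, which cannot lie on $\Gamma_j$. By the Schwarz lemma, $|h'(a)|<1$ and $\Omega_j\subset U_a$. Thus $a=\lim\gamma$ does not depend on $j$ or $z$, and $x\in U_a$.

By \eqref{tube}, Lemma \ref{time}(1) applies along $\gamma$. It also applies at each $y\in I_j$ with $j\geq2$. To see this, note that $y\in\Omega_1$. If $\D(y,10|v(y)|)$ misses $\Gamma_1$, it lies in $\Omega_1$. Otherwise it meets $\gamma$, because by convexity it contains $\gamma(t_2)$ if it meets $I_1$. It then lies in one of the disks of \eqref{tube}.

The integral of $dw$ over a piece of $\gamma$ of duration at most $1$ thus has modulus at most $3$. Over $\gamma[t,t+1]$ it is congruent to $1$ modulo $T$, and hence equal to $1$. So the integral over $\gamma[t_j,t_{j+1}]$ has imaginary part at most $3$ in modulus. On the other hand, $\oint_{\Gamma_j}dw=\pm T$. For $j\geq2$ we obtain
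$$\frac{3\,{\rm length}(I_j)}{|v(z)|}\geq\Big|\int_{I_j}dw\Big|\geq\Im T-3\geq\pi B_a.$$
The segments $I_j$ are disjoint and have total length less than $\rho(z)$. The bound follows.
\end{proof}

This bound is wasteful when $z$ is much closer to other fixed points than to $a$. The next lemma corrects it.

\begin{lem}\label{turns}
If $|z|\leq\epsilon_0/10$ and $N(z)\geq2$, then, with $R=|z-a|$,
$$N(z)\leq C\Big(1+\frac1{B_a\Pi_a(R)}\Big).$$
\end{lem}
\begin{proof}
Since $Z_n$ has at most $\nu+1$ points, there is a circle $S$ centered at $z$, of radius between $R/4$ and $R/2$, on which $\rho\geq cR$. It is covered by a bounded number of disks $Q(y)$ with $y\in S$.

Each $\Gamma_j$ surrounds $a$, and $I(z)\subset\overline\D(z,2c_0R)$. So each arc $\gamma[t_j,t_{j+1}]$ meets one of these $Q(y)$. It then crosses $I(y)$ at a time in $(t_j,t_{j+1})$, because $\D(y,4c_0\rho(y))$ misses $I(z)$. Hence $N(z)-1\leq\sum_yN(y)$. Apply Lemma \ref{sack} and \eqref{good} to each $y$.
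\end{proof}

\begin{pro}[Upper estimate]\label{upper}
Let $0<\eta<1$. There is $C_\eta$ with the following property. For each $\epsilon<\epsilon_0/20$ and all large $n$, if $\max\{\sigma_n,\nu/(\nu+1)\}+\eta\leq s\leq2$, then
$$\sum_{m:\ |x_m|<\epsilon}|(h^m)'(x)|^s\leq C_\eta\,\epsilon^\eta\qquad\text{for all }x\in E.$$
\end{pro}
\begin{proof}
For a repelling $a$, the function $\log W_a(R,s-\eta)$ is piecewise affine in $\log R$. It is non-positive at each break point $R=|a-b|$, since $s-\eta\geq\sigma_{a,b}$. It is non-positive at $R=1$, since $B_a>1$. Before the first break point it is increasing. Hence it is non-positive on $(0,1]$, and
\begin{equation}\label{W}
W_a(R,s)\leq R^\eta\quad\text{for }0<R\leq1.
\end{equation}

Cover $\D(0,2\epsilon)\setminus Z_n$ by disks $Q(z)$ centered in this set, with boundedly many centers in each dyadic range of $\rho$. By \eqref{der} and \eqref{stay}, the sum in question is at most
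\begin{equation}\label{whitney}
C\int_{|\gamma(t)|<2\epsilon}|v(\gamma(t))|^s\,dt\leq C\sum_zN(z)\,\rho(z)\,|v(z)|^{s-1}.
\end{equation}
Fix a center $z$. Write $\rho=\rho(z)$ and $M(R)=\prod_{b\in Z_n}\max\{R,|z-b|\}$. Then $|v(z)|\asymp M(\rho)$, and $(\rho/R)^{\nu+1}\leq M(\rho)/M(R)\leq1$ for $R\geq\rho$. Since $1-(\nu+1)(1-s)\geq\eta$, it follows that
$$\rho\,|v(z)|^{s-1}\leq C(\rho/R)^\eta\,R\,M(R)^{s-1}\quad\text{for }\rho\leq R\leq1.$$
Taking $R=1$ gives $\rho|v(z)|^{s-1}\leq C\rho^\eta$.

If $N(z)\geq2$, take also $R=|z-a|$. Then $M(R)\asymp R\,\Pi_a(R)$, and \eqref{W} gives
$$\frac{\rho\,|v(z)|^{s-1}}{B_a\Pi_a(R)}\leq C(\rho/R)^\eta\,W_a(R,s)\leq C\rho^\eta.$$
By Lemma \ref{turns}, every term on the right of \eqref{whitney} is at most $C\rho(z)^\eta$. Since $\rho(z)\leq3\epsilon$, summing over the dyadic ranges finishes the proof.
\end{proof}

\begin{pro}[Lower estimate]\label{lower}
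Let $a\in Z_n$ be repelling, let $b\in Z_n\setminus\{a\}$, and let $\nu/(\nu+1)\leq s\leq2$. For all $x$ in some component of $E$,
$$\sum_{m\geq0}|(h^m)'(x)|^s\geq c\,W_a(|a-b|,s).$$
\end{pro}
\begin{proof}
Write $R=|a-b|$ and $\Pi=\Pi_a(R)$. Normalize $\phi$ as in Lemma \ref{time}, and put
$$\Psi(u)=\phi^{-1}(e^{-\Lambda u})\quad\text{for }\Re(\Lambda u)\geq0.$$
This map is injective modulo $T$, and $v(\Psi(u))=\Psi(u+1)-\Psi(u)$.

Let $\mathbf n=\overline\Lambda/|\Lambda|$ be the inward unit normal of the half-plane. The path $y(t)=\Psi(t\mathbf n)$, $t\ge0$, runs from $x_*$ to $a$. By Lemma \ref{time}(3), $|y(2)|>r_1/4$. For $t\geq2$, Koebe's theorem on $\D(t\mathbf n,2)$ gives $|y'(t)|\asymp|v(y(t))|$.

Choose a circle centered at $a$, of radius between $R$ and $2R$, on which $\rho\geq cR$. The path meets it at a point $z=y(t)$ with $t>2$. To reach $z$ it must travel from the boundary of $Q(z)$ to the center. Hence $t\geq c\tau(z)\geq c/\Pi$, by \eqref{good}. Also $|T|\geq c/\Pi$, by \eqref{pi}.

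We can therefore choose $\ell\asymp1/\Pi$ with $4\ell\leq\min\{t,|T|\}$. Note that $\ell\to\infty$ with $n$. The map $\Psi$ is univalent on $\D(t\mathbf n,2\ell)$, so Koebe's theorem gives
\begin{equation}\label{size}
|v(\Psi(u))|\asymp|v(z)|\asymp R\,\Pi\quad\text{for }u\in\D(t\mathbf n,\ell).
\end{equation}

Let $x$ lie in the component of $E$ containing $x_*$. There $|w'|\leq C$, so $w(x)$ has a representative $u_x$ with $|u_x|\leq C$. The set $u_x+\mathbb Z+T\mathbb Z$ consists of horizontal rows with unit spacing, at vertical distance $2\pi B_a$ from each other.

Suppose $\ell\geq10\pi B_a$. Then this set has at least $c\ell^2/B_a$ points $u=u_x+m+jT$ in $\D(t\mathbf n,\ell)$. For each of them,
$$m\Re\Lambda=\Re(\Lambda(u-u_x))\geq|\Lambda|(t-\ell-C)>0.$$
So $m>0$ and $\Psi(u)=x_m$. Different points give different $m$, since $2\ell<|T|$. By \eqref{der} and \eqref{size}, the sum is at least $c\ell^2(R\Pi)^s/B_a\asymp W_a(R,s)$.

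Suppose instead $\ell<10\pi B_a$. Then $W_a(R,s)\leq C(R\Pi)^s/\Pi\leq C$ by \eqref{pi}, and the term $m=0$ suffices.
\end{proof}

\section{Perturbations with prescribed exponent}\label{surgery}

We begin with a local model.

\begin{lem}\label{model}
Let $G_n(z)=e^{\Lambda_n}z(1+z^\nu+O(z^{2\nu}))$ converge uniformly near $0$ to $G_0$, where $\Lambda_n\to0$. Put $A_n=1/|\Lambda_n|$ and $B_n=\Re(1/\Lambda_n)$, and assume $B_n/\log A_n\to+\infty$.

1. The point $0$ is repelling. The other $\nu$ nearby fixed points are attracting and have modulus comparable to $A_n^{-1/\nu}$.

2. On compact subsets of the attracting petals of $G_0$, we have $G_n^m\to0$ as $m,n\to\infty$.
\end{lem}
\begin{proof}
We omit the index $n$.

1. A nonzero fixed point satisfies $z^\nu=-\Lambda+O(\Lambda^2)$ and $G'(z)=1-\nu\Lambda+O(\Lambda^2)$. So $\Re(1/\log G'(z))=-B/\nu+O(1)<0$.

2. Follow an orbit in the coordinate $w=-1/(\nu z^\nu)$. With $\alpha=e^{-\nu\Lambda}$,
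$$w_{j+1}=\alpha(w_j+1)+O(1/w_j).$$
Let $M$ be a large constant. After a fixed number of iterations we may assume that $\Re w_0\geq M$ and that $w_0$ is bounded. It suffices to show that, for large $n$, $|w_j|\geq M$ for all $j$.

Fix $c_1>0$ so that $|w_{j+1}-w_j-1|\leq1/2$ whenever $M\leq|w_j|\leq3c_1A$. Divide time into blocks of $\lfloor c_1A\rfloor$ steps. Within a block, as long as $|w_j|\geq M$, we have $\sum1/|w_j|\leq C\log A$. Indeed, the terms with $|w_j|>c_1A$ contribute at most $1$. Once $|w_j|\leq c_1A$, the real part increases by at least $1/2$ at each remaining step of the block.

Put $w_*=\alpha/(1-\alpha)$ and $\Delta_j=|w_*|-|w_j-w_*|$, so that $\Delta_j\leq|w_j|$. We have $|w_*|\asymp A$, $1-|\alpha|\asymp B/A^2$, and
$$\Delta_{j+1}-\Delta_j\geq(1-|\alpha|)|w_j-w_*|-C/|w_j|.$$
Thus $\Delta_j$ drops by at most $C\log A$ within a block. Over a whole block, either $\Delta_j$ reaches $|w_*|/2$, or the first terms on the right add up to at least $c_2B$. Since $B\le A$, we may take $c_2$ so small that $c_2B\le|w_*|/2$.

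In the first block $\Re w_j\geq M$, and at its end $\Delta_j\geq c_2B/2$, because $B/\log A\to\infty$. By induction each later block starts with $\Delta_j\geq c_2B/2$, satisfies $|w_j|\geq c_2B/2-C\log A\geq M$ throughout, and ends with $\Delta_j\geq c_2B/2$.
\end{proof}

We insert this model into $f_0$ by Shishikura's method of quasiconformal perturbation \cite{Sh87}. Compare \cite{Ka} for stable perturbations of parabolic cycles.

\begin{pro}\label{realize}
For each $\kappa\in(1,2]$ there is a sequence $f_n\to f_0$, preserving critical relations, with $J(f_n)\to J(f_0)$ and $\sigma_n\to\kappa p/(p+1)$.
\end{pro}
\begin{proof}
Put $B_n=n^{2-\kappa}+\log^2n$ and $\Lambda_n=1/(B_n+in)$. In each parabolic cycle choose a point $\zeta$, and a coordinate at $\zeta$ in which the first return map is
$$z\mapsto\lambda z(1+\beta z^\nu+O(z^{2\nu})),\qquad\beta\neq0.$$
Here $\lambda$ is a root of unity whose order $r$ divides $\nu$.

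Place $\infty$ in a parabolic basin. For a small closed disk $D_*$ about $\infty$, the set $X=f_0^{-1}(D_*)$ is a compact subset of that basin, and $f_0^m(X)\cap X=\emptyset$ for $m\geq1$. Let $\eta$ be a smooth function that vanishes near $\infty$ and equals $1$ off $D_*$. Hermite interpolation gives polynomials $P_n\to0$, of bounded degree, such that $\chi_n={\rm id}+\eta P_n$ has these properties:
\begin{itemize}
\item at each chosen $\zeta$, in its coordinate, $\chi_n(z)=e^{\Lambda_n/r}z+O(z^{2\nu+1})$;
\item at the other points of that cycle, $\chi_n$ agrees with the identity through order $2\nu$;
\item $\chi_n$ fixes every point in the orbits of the critical points in $J(f_0)$.
\end{itemize}
For large $n$, $\chi_n$ is a diffeomorphism, and its dilatation tends to $1$. The map $F_n=\chi_n\circ f_0$ is holomorphic off $X$. It has the same critical points as $f_0$, and those in $J(f_0)$ have the same orbits.

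After a convergent linear change of coordinate, $F_n^l$ has near $\zeta$ the form required in Lemma \ref{model}. So the $F_n$-orbit of a compact subset of $F(f_0)$ enters any given neighborhood of the attracting and parabolic cycles in bounded time and stays there, for large $n$. In particular, no $F_n$-orbit visits $X$ twice.

Take the standard complex structure at points whose orbits avoid $X$, and pull it back to all other points. The resulting structure is $F_n$-invariant, and its dilatation $K_n$ tends to $1$. Let $\theta_n\to{\rm id}$ be normalized straightening maps. Then $f_n=\theta_nF_n\theta_n^{-1}$ is rational, converges to $f_0$, and preserves critical relations. By Montel's theorem, compact subsets of $F(f_0)$ lie in $F(f_n)$ for large $n$. Hence $J(f_n)\to J(f_0)$.

At a parabolic point $\zeta$, the only repelling point in $Z_n$ is $a=\theta_n(\zeta)$. The maps $\theta_n^{\pm1}$ are uniformly H\"older of exponent $1/K_n$, so $|a-b|=n^{-1/\nu+o(1)}$ for all other $b\in Z_n$.

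The conjugacy induces a $K_n$-quasiconformal map between the quotient tori of the repelling fixed points. So some logarithm of $(f_n^l)'(a)$ is within hyperbolic distance $\log K_n$ of $\Lambda_n$ in the right half-plane. That logarithm tends to $0$, and is therefore $\Lambda_a$. Inversion is an isometry of the half-plane, so $B_a/B_n\to1$.

At a critical cusp $\omega$, the only repelling point of $Z_n$ is $\omega_n$. Lifting multiplies $B_a$ by the local degree $e$, and replaces the distances by their $e$th roots, up to bounded factors. Thus at every cusp
$$R=n^{-1/\nu(\omega)+o(1)},\qquad\Pi_a(R)=n^{-1+o(1)},\qquad B_a=n^{2-\kappa+o(1)}.$$
Hence $\sigma_{a,b}\to\kappa\,\nu(\omega)/(\nu(\omega)+1)$, and the proposition follows.
\end{proof}

\section{The proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{formula}]
Since $J(f_n)\to J(f_0)$, every critical point in $J(f_n)$ is one of the preperiodic points $\omega_n$. So $f_n$ is geometrically finite. Let $\mu_n$ be its canonical measure and $\delta_n=\HD J(f_n)$. By Proposition \ref{confine}, the sequence is confined at every cusp.

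Since $B_a>1$, \eqref{pi} gives $B_a\Pi_a(R)^2\geq(R\,\Pi_a(R))^{2\nu/(\nu+1)}$. Therefore
\begin{equation}\label{top}
0\le\sigma_n\leq2p/(p+1).
\end{equation}
Pass to any subsequence along which $\delta_n\to s$, $\sigma_n\to\sigma$ and $\mu_n\to\mu$. We must show that $s=\max\{\delta,\sigma\}$. The measure $\mu$ is conformal of exponent $s$ and supported on $J(f_0)$. By Theorem \ref{known} and \eqref{petal}, $s\geq\delta>p/(p+1)$.

{\it The inequality $s\geq\sigma$.} Fix a cusp. Each $\mathcal R_k$ contains an $h_0$-orbit in $J(f_0)$. So, if $r_1$ is small, each component of $E$ contains a small disk $V$ centered on $J(f_0)$. We have $\mu_n(V)\geq c$. If $V$ is small enough, the sets $h_n^m(V)$ are disjoint, by Lemma \ref{shadow}.

Let $a\in Z_n$ be repelling and $R=|a-b|$. Take $V$ in the component given by Proposition \ref{lower}. By \eqref{transport},
$$1\geq\sum_{m\geq0}\mu_n(h_n^m(V))\geq c\,W_a(R,\delta_n)=c\,(R\,\Pi_a(R))^{\delta_n-\sigma_{a,b}}.$$
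Since $R\,\Pi_a(R)\to0$, we get $\delta_n\geq\sigma_{a,b}-o(1)$. Thus $s\geq\sigma$.

{\it The inequality $s\leq\max\{\delta,\sigma\}$.} Suppose that $s>\max\{\delta,\sigma\}+\eta$ with $0<\eta<1$. By Theorem \ref{known}, $\mu$ has an atom whose orbit reaches a parabolic or critical point. Let $\omega$ be the first such point on the orbit. By conformality, $\mu(\{\omega\})>0$.

Work in the local coordinate at $\omega$, with $r_1$ small. If the $g_n$-orbit of a point never leaves $\D(0,r_1)$, its $f_n$-orbit stays in a small closed neighborhood of the finite $f_0$-orbit of $\omega$. This neighborhood does not contain $J(f_n)$. By Lemma \ref{null}, such points form a $\mu_n$-null set.

Suppose $\omega$ is a cusp. By \eqref{exit}, almost every point of $\D(0,r_1)$ has the form $h_n^m(x)$ with $x\in E$. For small $\epsilon$ and large $n$, Proposition \ref{upper} gives
$$\mu_n(\D(0,\epsilon))\leq C\int_E\ \sum_{m:\ |h_n^m(x)|<\epsilon}|(h_n^m)'(x)|^{\delta_n}\,d\mu_n(x)\leq C_\eta\,\epsilon^\eta.$$
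Letting $n\to\infty$ and then $\epsilon\to0$ gives $\mu(\{\omega\})=0$, a contradiction.

Suppose $\omega$ lands on a repelling cycle. Then $|h_n'|\leq\theta<1$ near $0$. For large $n$, points of $\D(0,\epsilon)$ need at least $m(\epsilon)$ steps to leave $\D(0,r_1)$, where $m(\epsilon)\to\infty$ as $\epsilon\to0$. The same decomposition gives $\mu_n(\D(0,\epsilon))\leq C\sum_{m\geq m(\epsilon)}\theta^{m\delta}$. Again $\mu(\{\omega\})=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume $\HD J(f_n)\to\delta$, and take measures $\mu_n$ as in Theorem \ref{known}(1). Every weak limit is conformal for $f_0$ with exponent at most $\delta$. By Theorem \ref{known}(2) it is the canonical measure, which is supported on $J(f_0)$. Proposition \ref{confine} gives $J(f_n)\to J(f_0)$. This step does not use the critical relations.

Theorem \ref{formula} now gives $\limsup\sigma_n\leq\delta$, and it also gives the converse implication. Its proof shows that $f_n$ is geometrically finite. So the $\mu_n$ are the canonical measures, and we have just seen that they converge to that of $f_0$.
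\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
All limits lie in the interval, by Theorem \ref{formula} and \eqref{top}. The constant sequence gives $\delta$. If $\delta<t\leq2p/(p+1)$, then $\kappa=t(p+1)/p$ lies in $(1,2]$ by \eqref{petal}. The sequence of Proposition \ref{realize} then has $\HD J(f_n)\to t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
The Julia set of $f_{\lambda_0}$ contains no critical point. Its only cusp is $0$, with $l=\nu=q$. By \cite[Theorem 1.1]{W},
$$J(f_{\lambda_n})\to J(f_{\lambda_0})\quad\Longleftrightarrow\quad|\Re(1/(1-\lambda_n^q))|\to\infty,$$
and the right side is equivalent to horocyclic convergence. By Theorems \ref{formula} and \ref{criterion}, it remains to compute $\sigma_n$ in this case. Put $t_n=|\lambda_n-\lambda_0|$.

The set $Z_n$ consists of $0$ and one cycle of period $q$, with multiplier $\lambda_n'$, say. The ratio of consecutive points of this cycle tends to $\lambda_0$. So all distances $R$ between points of $Z_n$ are comparable. By \eqref{prep}, $R^q\asymp|\lambda_n^q-1|\asymp t_n$.

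The sum of the holomorphic indices, $1/(1-\lambda_n^q)+q/(1-\lambda_n')$, is bounded. Also $1/\log u=1/(u-1)+O(1)$ near $u=1$. Hence either $0$ or the cycle is repelling, and each repelling $a$ has
$$B_a\asymp|\Re(1/\log\lambda_n^q)|\asymp|1-|\lambda_n||/t_n^2.$$
Thus $B_a\Pi_a(R)^2\asymp|1-|\lambda_n||$ and $R\,\Pi_a(R)\asymp t_n^{1+1/q}$. This gives $\sigma_n=\kappa_nq/(q+1)+o(1)$.
\end{proof}

\begin{rmk}\label{radial}
In Theorem \ref{formula}, suppose that the repelling points born from the parabolic cycles satisfy $\Re\Lambda_a\geq c|\Lambda_a|^\kappa$ for a fixed $\kappa\in[1,2]$. Then $\limsup\sigma_n\leq\kappa p/(p+1)$. In particular, the dimensions converge if these multipliers converge radially. They also converge whenever $\delta\geq2p/(p+1)$.
\end{rmk}
\begin{proof}
The hypothesis passes to critical cusps, where each $\Lambda_a$ is unchanged or divided by $e$. By \eqref{pi},
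$$B_a\Pi_a(R)^2\geq c|\Lambda_a|^{\kappa-2}\Pi_a(R)^2\geq c\,\Pi_a(R)^\kappa\geq c\,(R\,\Pi_a(R))^{\kappa\nu/(\nu+1)}.$$
This gives the bound. For the last two statements use \eqref{petal} with $\kappa=1$, and \eqref{top}.
\end{proof}

\begin{rmk}\label{circle}
Let $1<\kappa<2$ and $R_t(z)=(1+t^\kappa+it)z/(1+z^2)$. As $t\downarrow0$, the Julia sets $J(R_t)$ are quasicircles converging to $J(R_0)=i\mathbb R\cup\{\infty\}$, and $\HD J(R_t)\to\max\{1,2\kappa/3\}$.
\end{rmk}
\begin{proof}
The right and left half-planes are the two parabolic basins of $R_0$, and they contain the critical points $\pm1$. After a rotation, Lemma \ref{model} applies with $\nu=2$, $A\asymp1/t$ and $B\asymp t^{\kappa-2}$. Part 2 of that lemma gives convergence of the Julia sets. By part 1, the quadratic map $R_t$ has two attracting fixed points, so its Julia set is a quasicircle. At $a=0$ we have $B_a\Pi_a(R)^2\asymp t^\kappa$ and $R\,\Pi_a(R)\asymp t^{3/2}$. Theorem \ref{formula} gives the limit.
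\end{proof}

\end{document}
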